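# A short proof that optimal cost-robust contracts are minimax tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saig, Einav and Talgam-Cohen proved that the cost-robust contracts of least budget and of least expected payment are scalar multiples of minimax hypothesis tests. Their proof treats the two objectives separately, each through a chain of equivalent optimization problems. We deduce both statements at once from one identity. The proof takes three short paragraphs and uses no outside results.

## 1. The theorem

We use the model of [1]. An agent has $n\ge2$ actions. Action $i$ costs $c_i\ge 0$ and produces an outcome in $\{1,\dots,m\}$ with distribution $F_i$. The principal wants action $n$.

**Contracts.** A *contract* is a payment vector $t\in\mathbb R_{\ge0}^m$. Its *budget* is $\|t\|_\infty$ and its *expected payment* is $F_n\cdot t$. The agent maximizes expected payment minus cost and breaks ties in favour of action $n$. Thus $t$ *implements* action $n$ when

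$$
F_n\cdot t-F_k\cdot t\ \ge\ c_n-c_k\qquad\text{for all }k<n. \tag{IC}
$$

Mixed actions add no constraints, since their utilities are averages of those of pure actions.

Fix $b>0$. A contract is *$b$-cost-robust*, or simply *robust*, if (IC) holds for every cost vector with $c_1\le\dots\le c_{n-1}<c_n$ and $c_n-c_1\le b$.

**Tests.** For $x\in\mathbb R^m_{\ge0}$ write

$$
P(x)=F_n\cdot x,\qquad Q(x)=\max_{k<n}F_k\cdot x .
$$

A *test* of the null hypothesis $\{F_1,\dots,F_{n-1}\}$ against $F_n$ is a vector $\psi\in[0,1]^m$. Its true-positive rate is $P(\psi)$ and its worst-case false-positive rate is $Q(\psi)$. Its *sum risk* and *ratio risk* are

$$
R(\psi)=Q(\psi)+1-P(\psi),\qquad \rho(\psi)=\frac{Q(\psi)}{P(\psi)},
$$

with $\rho(\psi)=\infty$ if $P(\psi)=0$.

Let $\psi_R$ and $\psi_\rho$ be any tests minimizing $R$ and $\rho$, and let $R^*$ and $\rho^*$ be the minimum values. As in [1, §3.2], we assume $R^*,\rho^*<1$. Section 4 checks that minimizers always exist and that this assumption is equivalent to implementability.

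**Theorem** (Saig, Einav and Talgam-Cohen [1, Theorem 1]). *Define*

$$
t_R=\frac{b}{1-R^*}\,\psi_R,\qquad 
t_\rho=\frac{b}{P(\psi_\rho)-Q(\psi_\rho)}\,\psi_\rho .
$$

1. *The contract $t_R$ is robust and has budget $b/(1-R^*)$. No robust contract has a smaller budget.*
2. *The contract $t_\rho$ is robust and has expected payment $b/(1-\rho^*)$. No robust contract has a smaller expected payment.*

## 2. The proof

Define the *margin* of $x$ to be $g(x)=P(x)-Q(x)$. Then

$$
t\text{ is robust}\iff g(t)\ge b. \tag{1}
$$

Indeed, the right side of (IC) is always at most $b$, and it equals $b$ for all $k<n$ when $c=(0,\dots,0,b)$. Also, if $t=s\psi$, where $s>0$ and $\psi$ is a test with $P(\psi)>0$, the definitions of the two risks give

$$
g(t)\;=\;s\,\bigl(1-R(\psi)\bigr)\;=\;P(t)\,\bigl(1-\rho(\psi)\bigr). \tag{2}
$$

*Lower bounds.* Let $t$ be robust, so that $P(t)\ge g(t)\ge b>0$. Apply (2) with $s=\|t\|_\infty$ and $\psi=t/s$. Since $R(\psi)\ge R^*$ and $\rho(\psi)\ge\rho^*$, we get

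$$
\|t\|_\infty\ \ge\ \frac b{1-R^*},\qquad P(t)\ \ge\ \frac b{1-\rho^*}. \tag{3}
$$

*Attainment.* Both $t_R$ and $t_\rho$ have the form $b\psi/g(\psi)$ with $g(\psi)>0$. So both have margin $b$ and are robust by (1). The entries of $\psi_R$ are at most $1$, so $\|t_R\|_\infty\le b/(1-R^*)$, and (3) forces equality. Finally, (2) applied to $t_\rho$ reads $b=P(t_\rho)(1-\rho^*)$. ∎

## 3. Previous proofs and what is new

**The full theorem.** The only earlier proof of the full theorem that I know is the original one [1, Appendices D.1–D.4]. It has four parts.

- Lemma 1 compares the sets of feasible contracts under different cost vectors.
- Lemma 2 treats the budget when all non-target actions cost the same. A nonlinear substitution from [2] turns the min-budget linear program into a "statistical" linear program. A second substitution turns that into a linear program for the minimax test.
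- Lemma 3 treats the expected payment in the same setting. It introduces an auxiliary variable into the min-pay linear program, optimizes that variable out, and rewrites the resulting fractional program in terms of $\rho$.
- A final argument transfers these solutions to all admissible cost vectors.

**Two actions.** The two-action budget case is due to Saig, Talgam-Cohen and Rosenfeld [2, Theorems 1 and 2], who use linear-programming duality and a change of variables. Velasevic, Saig and Mazumdar [3, Theorem 1] give a direct argument, without duality, for min-budget contracts that are robust to stopping times. Jeong, Su, Sastry and Aswani [4] use the Neyman–Pearson lemma to find optimal two-level contracts in a control setting. The results of [3] and [4] concern two actions, so they do not cover a composite null hypothesis.

**What is new.** The contribution is the proof in Section 2. It removes the three lemmas and every intermediate optimization problem, and it needs no separate argument for the second objective. The point is that the budget and the expected payment are the coefficients in two factorizations (2) of the same number, the margin. By (1), robustness constrains only that number.

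**Credit for the ingredients.** The extreme cost vector $(0,\dots,0,b)$ is used in [1]. Normalizing a contract to obtain a test comes from [1, 2]. The margin of a test occurs in the proof of [1, Lemma 3] as the optimal value of the auxiliary variable. For two actions, setting a bonus equal to the cost gap divided by the probability gap is textbook [5, Chapter 4]. Trading a ratio objective for a normalization is the idea behind the Charnes–Cooper transformation [6]. The proof above invokes no result from these works.

## 4. The standing assumptions

The statement in [1] presupposes that optimal tests exist and have risk below $1$. The following check is not needed for the proof. It shows that the theorem applies whenever there is any robust contract.

**Proposition.** *Both risks attain their minima. Moreover, the following are equivalent:*

- *(a) some contract implements action $n$ for some costs $c_1\le\dots\le c_{n-1}<c_n$;*
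- *(b) some test has positive margin;*
- *(c) a robust contract exists;*
- *(d) $R^*<1$;*
- *(e) $\rho^*<1$.*

*Proof.* The function $R$ is continuous on the compact cube $[0,1]^m$, so it attains its minimum.

For $\rho$, let $S$ be the support of $F_n$. Setting the entries of a test outside $S$ to zero preserves $P$ and does not increase $Q$. Positive scaling preserves $\rho$. It therefore suffices to minimize over tests supported on $S$ whose entries sum to $1$. This set is compact, and $P>0$ on it, so $\rho$ is continuous there and attains its minimum.

If $t$ is as in (a), then $g(t)\ge c_n-c_{n-1}>0$, and $t/\|t\|_\infty$ satisfies (b). If $\psi$ is as in (b), then $b\psi/g(\psi)$ is robust by (1), which gives (c). Clearly (c) implies (a). Finally, each of $R(\psi)<1$ and $\rho(\psi)<1$ is equivalent to $P(\psi)>Q(\psi)$, so (d) and (e) are each equivalent to (b). ∎

**Conventions on costs.** Statement (1), and hence the theorem, is unchanged if one imposes $c_1=0$ or allows $c_{n-1}=c_n$. It is also unchanged if costs must be strictly increasing. In that case, apply (IC) to $(0,\varepsilon,\dots,(n-2)\varepsilon,b)$ and let $\varepsilon\downarrow0$.

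## 5. Consequences of the same argument

**The converse** ([1, Observation 1]). Let $t$ be a robust contract of least budget, and put $\psi=t/\|t\|_\infty$. By (1) and (2),

$$
b\le g(t)=\frac{b}{1-R^*}\bigl(1-R(\psi)\bigr)\le b .
$$

Hence $R(\psi)=R^*$ and $g(t)=b$, so $t=b\psi/g(\psi)$. For a robust contract of least expected payment, the same line holds with $\rho$ in place of $R$. The theorem therefore describes *all* optimal robust contracts.

**Restricted contracts and other objectives.** Section 2 never uses convexity, only rescaling. This gives the following extension.

**Corollary.** *Let $K\subseteq\mathbb R^m_{\ge0}$ be closed under multiplication by positive scalars. Let $J:K\to[0,\infty)$ satisfy $J(st)=sJ(t)$ for $s>0$. Then, with $\inf\emptyset=\infty$,*

$$
\inf\{J(t):t\in K\text{ robust}\}
\;=\;b\cdot\inf\Bigl\{\frac{J(\psi)}{g(\psi)}:\ \psi\in K\cap[0,1]^m,\ g(\psi)>0\Bigr\}.
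$$

*If $\psi$ attains the infimum on the right, then $b\psi/g(\psi)$ attains the one on the left.*

*Proof.* Let $t\in K$ be robust and put $\psi=t/\|t\|_\infty$. Then $\psi$ is admissible on the right, and

$$
J(t)=g(t)\,\frac{J(\psi)}{g(\psi)}\ \ge\ b\,\frac{J(\psi)}{g(\psi)}.
$$

Conversely, for any admissible $\psi$, the contract $b\psi/g(\psi)$ lies in $K$, is robust by (1), and has objective value $bJ(\psi)/g(\psi)$. ∎

For example, $K$ may be the class of monotone, threshold or all-or-nothing contracts considered in [1]. Taking $J$ to be the standard deviation of the payment under $F_n$ covers the min-variance objective, which [1] studies but does not include in its main theorem. The corresponding tests are those that minimize standard deviation per unit of margin.
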